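\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Deterministic designs for grossly corrupted observations:\\
Kashin subspaces from circuit lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian design allows stable estimation of $\beta^\star\in\R^p$ from $O(p)$ observations $y=X\beta^\star+e^\star+w$, even if the gross error $e^\star$ affects a constant fraction of them. A design with this property must span a Kashin subspace, that is, a subspace of proportional dimension on which the $\ell_1$- and $\ell_2$-norms are equivalent. Finding such subspaces in deterministic polynomial time is a long-standing open problem. We solve it under a standard hypothesis of derandomization theory, namely that $\mathsf E$ requires nondeterministic circuits of exponential size. Under this hypothesis we construct subspaces of $\ell_1^N$ of dimension $(1-\eta)N$ and constant distortion. We also construct designs with $O(p)$ rows whose one-dimensional marginals are all $\epsilon$-close to Gaussian in the quadratic Wasserstein distance. These designs embed $\ell_2^p$ almost isometrically into $\ell_1^{O(p)}$. On them, $\ell_1$ regression tolerates any fraction of adversarial errors below the Gaussian threshold $0.239\ldots$, and any fraction below one of errors with random signs. Behind these results is an unconditional theorem: a construction of Kashin subspaces with $O(\log N)$ random bits and failure probability $1/N$ can be made deterministic without ever testing its output.
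\end{abstract}

\section{Introduction}

Consider the linear model
\begin{equation}
\label{eq:model}
y=X\beta^\star+e^\star+w,
\end{equation}
in which $X\in\R^{n\times p}$ is the design matrix, $w$ is a dense noise of moderate size, and $e^\star$ has $s$ nonzero entries of unknown location and unlimited magnitude. Nguyen and Tran \cite{NT} showed that a $k$-sparse $\beta^\star$ can be estimated by the extended Lasso, which places an $\ell_1$-penalty on both unknown vectors. Their error bound holds whenever $X$ satisfies an extended restricted eigenvalue (RE) condition, and Gaussian designs satisfy this condition with $s$ proportional to $n$.

In sensing and coding applications the design is chosen by the user, who would like to write down a matrix that is guaranteed to work. A random draw works with high probability, but no efficient way of checking a particular draw is known. The property at stake is geometric. The \emph{distortion} of a subspace $V\subseteq\R^N$ is
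\begin{equation}
\Delta(V):=\max_{0\ne x\in V}\frac{\sqrt N\norm{x}_2}{\norm{x}_1}.
\end{equation}
If $X^*X=nI$, the noise has variance $\sigma^2$, and $\rho n$ observations can be corrupted, then every estimator incurs an error of order at least $\rho\sigma\Delta(\operatorname{range}X)$; see Theorem \ref{thm:lower}. A robust design with $n=O(p)$ therefore spans a subspace of proportional dimension and bounded distortion. Such \emph{Kashin subspaces} are needed in several other places.
\begin{itemize}
\item \textit{Compressed sensing.} Basis pursuit is stable in the $\ell_2/\ell_1$ sense exactly when the kernel of the sensing matrix has small distortion \cite{KT}.
\item \textit{Quantization.} By duality, Kashin subspaces give redundant expansions in which all coefficients are uniformly small \cite{LV}.
\item \textit{Metric embeddings.} They reduce Euclidean problems to problems in $\ell_1$ at a constant cost in dimension \cite{Ind}.
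\end{itemize}

\textit{Previous work.} For random designs the model (\ref{eq:model}) is well understood. Cand\`es and Tao \cite{CT} corrected a constant fraction of errors by linear programming. Dwork, McSherry and Talwar \cite{DMT} located the threshold of this decoder at $0.239\ldots$ for Gaussian designs, and Karmalkar and Price \cite{KP} treated sparse vectors. Wright and Ma \cite{WM} and Nguyen and Tran \cite{NT} allowed a fraction close to one when the errors are independent of the design. For deterministic designs, guarantees based on coherence \cite{SKPB} stop at about $\sqrt n$ errors. Explicit restricted isometries with $m$ rows first passed the order $\sqrt m$ in \cite{BDFKK} and have recently reached $m^{2/3-o(1)}$ \cite{KM}.

Kashin \cite{Kas} and Figiel, Lindenstrauss and Milman \cite{FLM} proved that random subspaces of proportional dimension have bounded distortion. The problem of an explicit construction is raised, among other places, in \cite{JS,Sza}. The best published deterministic results that we know of lose an unbounded factor in either the dimension or the distortion. Indyk \cite{Ind} obtains distortion $1+\epsilon$ in dimension $N^{1-o(1)}$. Guruswami, Lee and Razborov \cite{GLR} obtain dimension $(1-\eta)N$ with distortion $(\log N)^{O(\log\log\log N)}$. Both parameters are constant in the constructions of Guruswami, Lee and Wigderson \cite{GLW} and of Indyk and Szarek \cite{IS}, which use $N^{\gamma}$ uniformly random bits. The difficulty of certifying or approximating the distortion is studied in \cite{GHR,Bha}.

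Circuit lower bounds yield pseudorandom generators \cite{IW,KvM,MV,SU}, but these do not settle the problem directly. A generator produces a list of polynomially many subspaces, most of which are good. We cannot tell which ones are good, and the list is much longer than the dimension, so we cannot afford to intersect its members. For binary codes, this approach leads in \cite{CSW} to a small family most of whose members meet the Gilbert--Varshamov bound.

\textit{Our contribution.} We show how to turn such a list into a single subspace while losing only constant factors. Under a standard hardness hypothesis, this gives deterministic polynomial-time constructions of
\begin{enumerate}
\item[(a)] Kashin subspaces of any fixed relative dimension less than one;
\item[(b)] designs with $O(p)$ rows that are nearly Gaussian in every direction;
\item[(c)] designs for which $\ell_1$ regression and the extended Lasso withstand a constant fraction of gross errors.
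\end{enumerate}
These results are conditional, and we do not solve the problem without a hypothesis. The passage from a list to a single subspace is unconditional.

The construction arranges the coordinates in an array with a bounded number of axes and places short subspaces on its axis-parallel lines. With the same subspace on every line, this is the tensor product of \cite{IS}. We let the subspace run through the list from line to line, as in Justesen's codes \cite{Jus}. This alone is not enough, because the bad lines may cover nearly $N$ coordinates on a logarithmic scale, and a vector can concentrate on them. We therefore give each line a constant number of list members, chosen so that only $N^{1/5}$ lines can be bad, whichever members are faulty. The choice combines a condenser \cite{BKSSW,Raz,Zuc} with the curve merger of \cite{DW,DKSS}. A peeling argument then shows that the bad lines affect only $o(\sqrt N)$ coordinates. A set of this size is handled by mutually unbiased bases, which also play a role in \cite{Ind,GLR}.

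\textit{Notation.} We write $[N]=\{1,\dots,N\}$, and $x_T$ denotes the vector that agrees with $x$ on $T$ and vanishes elsewhere. Logarithms are in base $2$ unless written $\ln$. The letter $Z$ denotes a standard Gaussian variable, and $W_2$ is the quadratic Wasserstein distance. A subspace $V\subseteq\R^N$ is \emph{$(\tau,\theta)$-spread} if
\[
\norm{x_{T^c}}_2^2\ge\theta\norm{x}_2^2\qquad\text{for all }x\in V\text{ and }|T|\le\tau N .
\]
This is the notion of \cite{GLR} in a different normalization. A real matrix is constructed in polynomial time if its entries can be computed to $b$ bits in time polynomial in $b$ and its size. Parameters such as $\eta$, $\epsilon$ and $\rho$ are fixed while the dimension grows.

\textit{Organization.} Section \ref{sec:main} states the results. Section \ref{sec:kashin} constructs the Kashin subspaces, and Section \ref{sec:gauss} constructs the nearly Gaussian designs. Sections \ref{sec:ach} and \ref{sec:inach} prove the upper and lower bounds for regression. Section \ref{sec:concl} lists open questions. The Appendix contains two deferred proofs and the statements of the known results that we use.

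\section{Main results}
\label{sec:main}

We first state the constructions and then their consequences for the model (\ref{eq:model}).

\subsection{Deterministic constructions}

Let $\mathsf E=\mathsf{DTIME}(2^{O(\nu)})$, where $\nu$ is the input length. A nondeterministic circuit accepts an input if some assignment of its auxiliary inputs makes it output $1$.

\smallskip
\noindent\textbf{Hypothesis (H).} \textit{There are a language in $\mathsf E$ and a constant $c>0$ such that, for all sufficiently large $\nu$, no nondeterministic circuit of size $2^{c\nu}$ decides the language on inputs of length $\nu$.}
\smallskip

This is the usual hypothesis for derandomizing Arthur--Merlin games \cite{MV,SU}. It makes no reference to matrices or geometry.

\begin{thm}[Kashin subspaces]
\label{thm:kashin}
Assume (H). There is a constant $C$ with the following property. For every $\eta\in(0,1/2]$, a deterministic algorithm running in time polynomial in $N$ outputs, for all sufficiently large $N$, a rational basis of a subspace $V\subseteq\R^N$ such that
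\[
\dim V\ge(1-\eta)N\qquad\text{and}\qquad\Delta(V)\le\eta^{-C}.
\]
\end{thm}

\begin{thm}[Gaussian marginals]
\label{thm:gauss}
Assume (H). For every $\epsilon\in(0,1)$ there are a constant $C_\epsilon$ and a deterministic algorithm running in time polynomial in $p$ that outputs a matrix $X\in\R^{n\times p}$ with $n\le C_\epsilon p$ and $X^*X=nI$, whose rows $x_1,\dots,x_n$ satisfy
\begin{equation}
\label{eq:W2}
W_2\Big(\frac1n\sum_{i=1}^n\delta_{\inner{x_i,u}},\ \mathcal N(0,1)\Big)\le\epsilon\qquad\text{for every unit vector }u\in\R^p .
\end{equation}
\end{thm}

Some consequences are worth recording.

1) By (\ref{eq:W2}), all $h\in\R^p$ satisfy
\[
\big(\sqrt{2/\pi}-\epsilon\big)\norm{h}_2\le\tfrac1n\norm{Xh}_1\le\big(\sqrt{2/\pi}+\epsilon\big)\norm{h}_2 .
\]
Hence $X$ is an almost isometric embedding of $\ell_2^p$ into $\ell_1^{O(p)}$. The same argument applies to every $\ell_r$ with $1\le r\le2$.

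2) Every halfspace of $\R^p$ contains a fraction of the rows that is within $O(\epsilon^{2/3})$ of its Gaussian measure. Indeed, in an optimal coupling the two variables differ by more than $\epsilon^{2/3}$ with probability at most $\epsilon^{2/3}$. The number of points is linear in $p$, which is the optimal order.

3) The constants depend on those in (H), and they are large. The theorems concern the existence of polynomial-time constructions and are not proposed for practical use.

The next theorem needs no hypothesis. In it, an algorithm is said to \emph{construct $\eta$-Kashin subspaces} if it runs in time polynomial in $N$ and, for large $N$, outputs a rational basis of a subspace of $\R^N$ with dimension at least $(1-\eta)N$ and distortion bounded independently of $N$.

\begin{thm}[Unconditional derandomization]
\label{thm:uncond}
(a) The following statements are equivalent.
\begin{enumerate}
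\item[(i)] For every $\eta>0$, a deterministic algorithm constructs $\eta$-Kashin subspaces.
\item[(ii)] There is a constant $a$ such that, for every $\eta>0$, a randomized algorithm constructs $\eta$-Kashin subspaces using at most $a\log N$ random bits, with failure probability at most $1/N$.
\end{enumerate}
(b) For all $\eta,\gamma\in(0,1)$, there is a deterministic algorithm that reads an auxiliary string of a specified length $L$, with $N^{\Omega(1)}\le L\le N^\gamma$, and constructs $\eta$-Kashin subspaces for all but $2^{L^\gamma}$ of the $2^L$ strings.
\end{thm}

By part (b), the uniform bits used in \cite{GLW,IS} for constant distortion can be replaced by one sample from an arbitrary unknown source of min-entropy $2L^\gamma$. The failure probability is then at most $2^{-L^\gamma}$.

\subsection{Estimation under gross corruption}

Let $\widehat\beta$ be any minimizer of $\norm{y-X\beta}_1$, and put $\rho_0:=\Prob(|Z|>\sqrt{2\ln2})=0.239\ldots$.

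\begin{thm}[Achievability]
\label{thm:lad}
Assume (H) and fix $\rho\in(0,1)$. A design $X\in\R^{n\times p}$ with $n\le C_\rho p$ and $X^*X=nI$ can be constructed in deterministic polynomial time so that the bound
\begin{equation}
\label{eq:lad}
\|\widehat\beta-\beta^\star\|_2\le C_\rho\frac{\norm{w}_1}{n}
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(a)] If $\rho<\rho_0$, it holds for all $\beta^\star$, all $w$ and all $e^\star$ with at most $\rho n$ nonzero entries.
\item[(b)] Suppose that $e^\star$ has an arbitrary fixed support of size at most $\rho n$ and independent symmetric signs. Then, with probability at least $1-e^{-c_\rho n}$ over the signs, it holds for all $\beta^\star$, all $w$ and all magnitudes of the errors.
\end{enumerate}
\end{thm}

For sparse $\beta^\star$, recall the extended RE condition of \cite{NT} with parameters $(k,s,\lambda,\kappa)$. It requires that
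\begin{equation}
\label{eq:ere}
\tfrac1{\sqrt n}\norm{Xh+\sqrt nf}_2\ge\kappa(\norm h_2+\norm f_2)
\end{equation}
whenever $\norm{h_{T^c}}_1+\lambda\norm{f_{S^c}}_1\le3\norm{h_T}_1+3\lambda\norm{f_S}_1$ for some $|T|\le k$ and $|S|\le s$.

\begin{thm}[Extended RE]
\label{thm:ere}
Assume (H). There are constants $C,c>0$ and a matrix $G\in\R^{n\times m}$ with $n\le Cm$, constructed in deterministic time polynomial in $m$, with the following property. Let $X_0\in\R^{m\times p}$ be any matrix such that, for some $\kappa_0\in(0,1]$ and $k_0>0$,
\begin{equation}
\label{eq:re}
\kappa_0\norm h_2\le\frac{\norm{X_0h}_2}{\sqrt m}+\frac{\norm h_1}{\sqrt{k_0}}\qquad\text{for all }h\in\R^p .
\end{equation}
Then $X=GX_0/\sqrt m$ satisfies $X^*X/n=X_0^*X_0/m$. Moreover, it satisfies the extended RE condition with $\lambda=\sqrt{k_0/n}$ and $\kappa=\kappa_0/4$, for all $k\le c\kappa_0^2k_0$ and $s\le cn$.
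\end{thm}

We add two observations.

1) Condition (\ref{eq:re}) is a standard form of the RE condition for the ordinary Lasso. One fixed matrix $G$ thus protects every such design against a constant fraction of gross errors, at a constant cost in sample size. The proof of \cite[Theorem 1]{NT} bounds the error of the extended Lasso by $3\kappa^{-2}(\lambda_\beta\sqrt k+\lambda_e\sqrt s)$, for any penalties $\lambda_\beta\ge2\norm{X^*w}_\infty/n$ and $\lambda_e=\lambda\lambda_\beta\ge2\norm w_\infty/\sqrt n$.

2) Theorem \ref{thm:kashin} supplies a deterministic $X_0$ for linear sparsity. Let $A$ have $m\le\eta p$ orthonormal rows and kernel $V$. Decomposing $h$ along $V$ and $V^\perp$ gives
\[
\norm h_2\le(1+\Delta(V))\big(\norm{Ah}_2+\norm h_1/\sqrt p\big).
\]
So $X_0=\sqrt mA$ satisfies (\ref{eq:re}) with $k_0=p$ and $\kappa_0=1/(1+\Delta(V))$. The resulting design has $n\le C\eta p$ rows and allows both $k$ and $s$ to be proportional to $n$.

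Finally, Kashin subspaces cannot be avoided, even when the dense noise is Gaussian.

\begin{thm}[Inachievability]
\label{thm:lower}
Let $X^*X=nI$ and $w\sim\mathcal N(0,\sigma^2I)$. For every estimator $\widetilde\beta$ there are a vector $\beta^\star$ and a random $e^\star$, possibly dependent on $w$ and with at most $\rho n$ nonzero entries, such that
\[
\Prob\Big(\|\widetilde\beta-\beta^\star\|_2\ge\tfrac12\rho\sigma\Delta(\operatorname{range}X)\Big)\ge\tfrac14 .
\]
\end{thm}

\section{Proof of Theorem \ref{thm:kashin} and related results}
\label{sec:kashin}

\subsection{Short lists}

A \emph{short list with exponent $a$} for a property is a deterministic algorithm that runs in time polynomial in $d$ and outputs one object for each label in $\{0,1\}^{\lceil a\log d\rceil}$. For all large $d$, at most a $1/d$ fraction of the objects may lack the property. Their labels are called \emph{faulty}. The exponent can be increased by repeating objects, so we always take $a\ge20$.

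The following lemma, proved in Appendix \ref{app:list}, is the only place where (H) is used.

\begin{lem}
\label{lem:list}
Assume (H). There are constants $a$ and $B_0$ such that, for every integer $B\ge B_0$, the following short lists with exponent $a$ exist:
\begin{enumerate}
\item[(i)] a list of rational subspaces of $\R^d$, each of codimension at most $d/B$, for the property of being $(B^{-2},1/(9B))$-spread;
\item[(ii)] a list of linear isometries $\R^d\to\R^{Bd}$, for the property of having a $(B^{-2},1-3/B)$-spread range.
\end{enumerate}
\end{lem}

\subsection{Assign labels to the lines}

The next lemma gives each of $N^2$ indices a constant number of labels. It is important that $r_0$ does not depend on $\epsilon$, since in Section \ref{sec:gauss} we accumulate up to $r_0$ errors of size $\epsilon$.

\begin{lem}
\label{lem:labels}
For every $a\ge20$ there is an integer $r_0$ such that, for every $\epsilon\in(0,1)$, there is an integer $q$ with the following property. For all large $N$, one can compute in time polynomial in $N$ an integer $r\in[a/2,r_0]$ and maps
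\[
\phi_1,\dots,\phi_q:[N^2]\to\{0,1\}^\ell,\qquad d:=\lceil N^{1/r}\rceil,\quad\ell:=\lceil a\log d\rceil .
\]
For every set $F\subseteq\{0,1\}^\ell$ of density at most $1/d$, all but $N^{1/5}$ indices $i$ satisfy
\[
|\{t:\phi_t(i)\in F\}|<\epsilon q .
\]
\end{lem}

The idea of following a somewhere condenser by a merger goes back to \cite{Raz,Zuc}. We use the curve merger of \cite{DW}, whose output length does not shrink with $\epsilon$.

A \emph{curve of degree at most $\Lambda$} is a map $\Gamma:\F_q\to\F_q^u$ whose coordinates are polynomials of degree at most $\Lambda$. For $K\subseteq\F_q^u$, let $K^*$ be the union of the images of all such curves for which $\Gamma(t)\in K$ for at least $\epsilon q$ values of $t$. The following bound is proved in Appendix \ref{app:curves}.

\begin{lem}
\label{lem:curves}
$|K^*|\le(1+u\ln q)(2\Lambda/\epsilon)^u|K|$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:labels}]
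Put $\nu=\lceil2\log N\rceil$ and view $[N^2]$ as a subset of $\{0,1\}^\nu$. Apply Fact \ref{fact:cond} of Appendix \ref{app:facts} with $\delta=1/20$ and $\gamma=1/(40a)$. This gives maps $\psi_1,\dots,\psi_\Lambda:\{0,1\}^\nu\to\{0,1\}^m$ with $\mu\nu\le m\le\nu$, where $\Lambda$ and $\mu$ depend only on $a$. Set
\[
r=\lceil2a\log N/m\rceil,\qquad r_0=\lceil a/\mu\rceil .
\]
Then $a/2\le r\le r_0$ and $r\le4a\log N/m$. Consequently
\[
10\gamma m=\frac m{4a}\le\log d\le\frac m{2a}+1 ,
\]
and $\ell\le m$ for large $N$.

Choose an integer $b$ with $2^{\gamma b}\ge2\Lambda/\epsilon$, and let $q=2^b$ and $u=\lceil m/b\rceil$. Identify $\F_q^u$ with $\{0,1\}^{bu}$, and embed $\{0,1\}^m$ in it by appending zeros. Fix distinct $t_1,\dots,t_\Lambda\in\F_q$. For each index $i$, let $\Gamma_i$ be the curve of degree less than $\Lambda$ with $\Gamma_i(t_j)=\psi_j(i)$ for all $j$. For $t\in\F_q$, define $\phi_t(i)$ to be the first $\ell$ bits of $\Gamma_i(t)$.

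Given $F$, let $K\subseteq\F_q^u$ consist of the points whose first $\ell$ bits lie in $F$. Its density is at most $1/d\le2^{-10\gamma m}$. Since $bu<m+b$, Lemma \ref{lem:curves} gives
\[
|K^*|\le(1+u\ln q)\,2^{(1+\gamma)bu-10\gamma m}=O(m)\,2^{(1-9\gamma)m}\le2^{(1-2\gamma)m}
\]
for large $N$. If at least $\epsilon q$ of the labels of $i$ lie in $F$, then the whole curve $\Gamma_i$ lies in $K^*$. In particular, $\psi_j(i)\in K^*$ for every $j$. By (\ref{eq:cond}), the number of such indices is less than $2^{\nu/20}\le N^{1/5}$.
\end{proof}

\subsection{Peel the array}

Let $D\ge d$, and put $\Omega_j=[D]^j\times[d]^{r-j}$ for $0\le j\le r$. A \emph{$j$-line} is specified by a pair $(\alpha,\omega)\in[D]^{j-1}\times[d]^{r-j}$. Its trace in $\Omega_j$ is $\{\alpha\}\times[D]\times\{\omega\}$, and its trace in $\Omega_{j-1}$ is $\{\alpha\}\times[d]\times\{\omega\}$.

\begin{lem}
\label{lem:peel}
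Let $x^{(j)}\in\R^{\Omega_j}$ for $0\le j\le r$, and let $\tau,\theta\in(0,1]$. Suppose that for each $j\ge1$:
\begin{enumerate}
\item[(i)] on every $j$-line, the vectors $x^{(j)}$ and $x^{(j-1)}$ have the same Euclidean norm;
\item[(ii)] on all $j$-lines except at most $b$ exceptional ones, $x^{(j)}$ keeps at least a $\theta$ fraction of its squared norm after any $\tau D$ or fewer entries are deleted.
\end{enumerate}
Then for every $T\subseteq\Omega_r$ with $|T|<(\tau D/2)^r$ there is a set $S\subseteq\Omega_0$ such that
\[
|S|\le r(2/\tau)^rbd\qquad\text{and}\qquad\|x^{(r)}_{T^c}\|_2^2\ge\theta^r\|x^{(0)}_{S^c}\|_2^2 .
\]
\end{lem}

\begin{proof}
We define sets
\[
T_j=(A_j\times[d]^{r-j})\cup S_j\subseteq\Omega_j,\qquad A_j\subseteq[D]^j,
\]
by downward induction, starting with $A_r=T$ and $S_r=\emptyset$. Let $A_{j-1}$ be the set of $\alpha\in[D]^{j-1}$ that have more than $\tau D/2$ extensions in $A_j$. Let $S_{j-1}$ be the union of the traces in $\Omega_{j-1}$ of those $j$-lines that are exceptional or contain more than $\tau D/2$ points of $S_j$.

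The set $T_{j-1}$ is a union of traces of $j$-lines. Every other $j$-line is not exceptional and meets $T_j$ in at most $\tau D$ points. Summing (i) and (ii) over these lines gives
\[
\|x^{(j)}_{T_j^c}\|_2^2\ge\theta\,\|x^{(j-1)}_{T_{j-1}^c}\|_2^2 .
\]
Counting points, and using $d\le D$, we also have
\[
|A_{j-1}|\le\frac{2|A_j|}{\tau D},\qquad|S_{j-1}|\le bd+\frac2\tau|S_j| .
\]
The first recursion gives $|A_0|<1$, so $A_0$ is empty and $T_0=S_0$. The second gives the stated bound for $S=S_0$.
\end{proof}

\subsection{Control the remaining coordinates}

For an odd prime $P$ and an integer $J\le P$, let $\Phi\in\mathbb C^{P\times JP}$ have columns
\[
\Big(P^{-1/2}e^{2\pi\mathrm i(jt^2+bt)/P}\Big)_{t\in\F_P},\qquad0\le j<J,\quad b\in\F_P .
\]
The columns with a given $j$ form an orthonormal basis. By the evaluation of quadratic Gauss sums, columns with different $j$ have inner product of modulus $P^{-1/2}$. Hence, for every set $S$ of columns,
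\begin{equation}
\label{eq:chirp}
\Phi\Phi^*=JI\qquad\text{and}\qquad\norm{\Phi_S^*\Phi_S-I}\le|S|/\sqrt P .
\end{equation}

\begin{prop}
\label{prop:combine}
Suppose that there is a constant $a$ such that, for every large integer $B$, there is a short list with exponent $a$ of rational subspaces of $\R^d$, each of codimension at most $d/B$, for the property of being $(\tau_B,\theta_B)$-spread, where $\tau_B,\theta_B>0$. Then there are constants $C$ and $r_0$ such that, for every $\eta\in(0,1)$, a deterministic algorithm constructs $\eta$-Kashin subspaces with
\[
\Delta(V)^2\le\frac{37}\eta\Big(\frac2{\tau_B\theta_B}\Big)^{r_0},\qquad B=\lceil C/\eta\rceil .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:labels} with $\epsilon=1/2$. Take $C\ge4qr_0$ large enough that the list exists for $B=\lceil C/\eta\rceil$. Denote its members by $V_z\subseteq\R^d$, and write $\tau=\tau_B$ and $\theta=\theta_B$.

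For large $N$ we have $N\le d^r\le2N$. We regard $x\in\R^N$ as an array indexed by $[d]^r$ by appending zeros, and we number the $rd^{r-1}\le N^2$ axis-parallel lines. Choose a prime $P\in[\eta N/8,\eta N/4]$ and put $J=\lceil N/P\rceil$. Let $\Psi$ consist of the first $N$ columns of $\Phi$, with real and imaginary parts rounded to rationals with precision $N^{-3}$. Define $V$ to be the set of $x\in\R^N$ such that
\begin{itemize}
\item the restriction of $x$ to the $i$-th line belongs to $V_{\phi_1(i)}\cap\dots\cap V_{\phi_q(i)}$, for every $i$;
\item $\Psi x=0$.
\end{itemize}
The first condition amounts to at most $rd^{r-1}\cdot qd/B\le\eta N/2$ real equations, and the second to $2P\le\eta N/2$. Thus $\dim V\ge(1-\eta)N$, and a rational basis can be found in polynomial time.

Call a line exceptional if at least half of its labels are faulty. By Lemma \ref{lem:labels}, there are at most $N^{1/5}$ such lines. On every other line, the restriction of each $x\in V$ lies in a $(\tau,\theta)$-spread subspace.

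Fix $x\in V$. Put $\tau'=(\tau/2)^{r_0}$, and let $T$ index the $\lceil\tau'N\rceil-1$ entries of $x$ that are largest in absolute value. Apply Lemma \ref{lem:peel} with $D=d$ and $x^{(j)}=x$ for all $j$. Since $r\ge10$, it gives a set $S$ with
\[
|S|=O(N^{1/5}d)=O(N^{3/10})\qquad\text{and}\qquad\norm{x_{T^c}}_2^2\ge\theta^{r_0}\norm{x_{S^c}}_2^2 .
\]
For large $N$ we have $|S|\le\sqrt P/4$. So (\ref{eq:chirp}), with allowance for the rounding, yields
\[
\tfrac12\norm{x_S}_2^2\le\norm{\Psi x_S}_2^2=\norm{\Psi x_{S^c}}_2^2\le2J\norm{x_{S^c}}_2^2 .
\]
Every entry outside $T$ has absolute value at most $\norm x_1/(\tau'N)$, so $\norm{x_{T^c}}_2^2\le\norm x_1^2/(\tau'N)$. Combining these bounds,
\[
\norm x_2^2\le(4J+1)\norm{x_{S^c}}_2^2\le\frac{4J+1}{\theta^{r_0}\tau'}\cdot\frac{\norm x_1^2}N .
\]
It remains to note that $4J+1\le37/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kashin}]
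Apply Proposition \ref{prop:combine} to the list of Lemma \ref{lem:list}(i), for which $2/(\tau_B\theta_B)=18B^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
(a) Statement (i) clearly implies (ii). For the converse, run the randomized algorithm in dimension $d$, with $\eta=1/B$, on all of its random strings. Replace any output that is not a subspace of codimension at most $d/B$ by $\R^d$. A subspace of distortion at most $\Delta$ is $(1/(4\Delta^2),1/(4\Delta^2))$-spread, because
\[
\norm{x_{T^c}}_2\ge\frac{\norm x_1-\norm{x_T}_1}{\sqrt d}\ge\Big(\frac1\Delta-\sqrt{\frac{|T|}d}\Big)\norm x_2 .
\]
We therefore have a short list, and Proposition \ref{prop:combine} applies.

(b) The construction in Proposition \ref{prop:combine} uses the list in a single dimension $d$. Put $g=\lceil3/\gamma\rceil$ and $L=d^g$. Take the extractor of Fact \ref{fact:ext} with input length $L$, min-entropy $d^3$ and error $1/(2d)$. Its seed length is at most $a\log d$ for a constant $a$ that depends only on $g$, and we may assume $a\ge3g/\gamma$. Since $a/2\le r\le r_0$, we have $N^{\Omega(1)}\le L\le N^\gamma$ for large $N$.

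For each seed, read the output of the extractor on the auxiliary string as a $\lfloor d/B\rfloor\times d$ sign matrix, and take its kernel. Appendix \ref{app:list} shows, without using (H), that for a uniform sign matrix this kernel fails to be $(B^{-2},1/(9B))$-spread with probability at most $1/(2d)$. Consider the auxiliary strings for which more than a $1/d$ fraction of the seeds is faulty. If there were $2^{d^3}$ or more of them, the uniform distribution on these strings would contradict the extractor property. For all other strings the proof of Proposition \ref{prop:combine} applies. Since $d^3\le L^\gamma$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss} -- Gaussian marginals}
\label{sec:gauss}

It suffices to treat large $p$, because the conclusion is preserved when columns are deleted. Put $\zeta=\epsilon^2/12$.

\subsection{Construct an isometry with nearly flat images}

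We construct an isometry $E:\R^p\to\R^M$, with $M=O(p)$, whose range is $(\tau_0,1-\zeta)$-spread for a constant $\tau_0>0$.

Choose a prime $P\in[p,2p]$, and put $J=\lceil4/\zeta\rceil$ and $N=2JP$. Given $h\in\R^p\subseteq\mathbb C^P$, let $x^{(0)}\in\R^N$ list the real and imaginary parts of $J^{-1/2}\Phi^*h$. By (\ref{eq:chirp}), we have $\|x^{(0)}\|_2=\norm h_2$ and
\begin{equation}
\label{eq:first}
\|x^{(0)}_S\|_2^2\le\frac2J\norm h_2^2\le\frac\zeta2\norm h_2^2\qquad\text{whenever }|S|\le\sqrt P .
\end{equation}

Take $a$ from Lemma \ref{lem:list} and the corresponding $r_0$ from Lemma \ref{lem:labels}. Apply Lemma \ref{lem:labels} with error parameter $\zeta/(4r_0)$. Fix an integer $B\ge\max\{B_0,12r_0/\zeta\}$, and let $Q_z$ be the isometries of Lemma \ref{lem:list}(ii). Put $D=qBd$, and append zeros so that $x^{(0)}\in\R^{\Omega_0}$. The total number of $j$-lines, over $1\le j\le r$, is $O(N)$, so we can number them by distinct elements of $[N^2]$. To the $i$-th line we attach the isometry
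\[
\R^d\ni v\longmapsto q^{-1/2}\big(Q_{\phi_1(i)}v,\dots,Q_{\phi_q(i)}v\big)\in\R^D .
\]
For $j=1,\dots,r$, obtain $x^{(j)}$ from $x^{(j-1)}$ by applying these maps on all $j$-lines. Set $Eh=x^{(r)}$. This is an isometry into dimension $D^r\le2(qB)^{r_0}N=O(p)$.

On all but $N^{1/5}$ lines, the fraction of faulty labels is less than $\zeta/(4r_0)$. Consider such a line, and delete at most $B^{-2}\cdot Bd=\tau D$ entries, where $\tau=1/(qB^2)$. The $q$ parts of the output have equal norms, and each part with a nonfaulty label loses at most a $3/B$ fraction of its squared norm. The fraction lost in total is therefore at most
\[
\frac\zeta{4r_0}+\frac3B\le\frac\zeta{2r_0}.
\]
Lemma \ref{lem:peel} now applies with $\theta=1-\zeta/(2r_0)$. The set $S$ that it produces has size $O(N^{3/10})\le\sqrt P$. Together with (\ref{eq:first}), this gives
\[
\norm{(Eh)_{T^c}}_2^2\ge(1-\zeta/2)^2\norm h_2^2\ge(1-\zeta)\norm h_2^2
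\]
whenever $|T|<(\tau/2)^{r_0}D^r$. Finally, append zeros so that the target dimension $M\le4D^r$ is a perfect square. We may take $\tau_0=(\tau/2)^{r_0}/5$.

\subsection{Equalize the block norms and discretize}

As in \cite{Ind,IS}, we pass to short blocks of nearly equal norm and treat each block separately.

By Fact \ref{fact:exp}, there is an explicit regular multigraph on $[M]$, of constant degree $K$, whose averaging operator $\mathcal A$ has norm at most $\zeta\sqrt{\tau_0}$ on functions of mean zero. Fix a unit vector $u\in\R^p$ and put $v=\sqrt MEu$. If $i_1,\dots,i_K$ are the neighbors of $i$, define
\[
b_i=K^{-1/2}(v_{i_1},\dots,v_{i_K}),\qquad R_i=\norm{b_i}_2 .
\]
Then $R^2=\mathcal A(v^2)$ and $\E_iR_i^2=1$, where $\E_i$ denotes the average over $[M]$.

The set $T=\{i:v_i^2>1/\tau_0\}$ has at most $\tau_0M$ elements, so $v^2\mathbf 1_T$ has mean at most $\zeta$. The function $f=v^2\mathbf 1_{T^c}$ has mean $\bar f\in[1-\zeta,1]$ and satisfies $\E_if_i^2\le1/\tau_0$. Hence $\E_i|(\mathcal Af)_i-\bar f|\le\zeta$, and
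\begin{equation}
\label{eq:R}
\E_i(R_i-1)^2\le\E_i|R_i^2-1|\le3\zeta .
\end{equation}

Fix a finite multiset $\mathcal Z\subset\R^K$ whose uniform distribution has identity second-moment matrix and lies within $W_2$-distance $\epsilon/2$ of $\mathcal N(0,I_K)$. To obtain one, take a sufficiently accurate rational discretization of the Gaussian and multiply it by the inverse square root of its second-moment matrix. This multiset does not depend on $p$.

The rows of $X$ are indexed by $(i,z)\in[M]\times\mathcal Z$ and are defined by the linear functionals
\[
u\longmapsto\inner{z,b_i}.
\]
Thus $n=M|\mathcal Z|=O(p)$. The mean of $\inner{z,b_i}^2$ is $\E_iR_i^2=1$ for every unit $u$, so $X^*X=nI$.

To prove (\ref{eq:W2}), couple a uniform $z\in\mathcal Z$ with $g\sim\mathcal N(0,I_K)$ so that $\E\norm{z-g}_2^2\le\epsilon^2/4$. Let $i$ be uniform and independent of this pair. Write $b_i=R_i\hat b_i$ with $\hat b_i$ a unit vector. Then $Z=\langle g,\hat b_i\rangle$ is standard Gaussian and independent of $i$, and
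\[
\inner{z,b_i}-Z=\inner{z-g,b_i}+(R_i-1)Z .
\]
By (\ref{eq:R}), the $L^2$-norm of the right-hand side is at most $\epsilon/2+\sqrt{3\zeta}=\epsilon$.

The matrix $X$ is a product of a bounded number of scaled isometries, each of which can be computed to any requested precision in polynomial time. This completes the proof. \hfill$\square$

\section{Proof of Theorems \ref{thm:lad} and \ref{thm:ere} -- Achievability}
\label{sec:ach}

Given a unit vector $u$, condition (\ref{eq:W2}) provides a uniform index $I\in[n]$ and a standard Gaussian $Z$, on a common probability space, such that
\begin{equation}
\label{eq:coupling}
\E(\inner{x_I,u}-Z)^2\le\epsilon^2 .
\end{equation}
A set $S\subseteq[n]$ corresponds to the event $\{I\in S\}$, which has probability $|S|/n$.

\subsection{Bound the error of $\ell_1$ regression}

Let $h=\widehat\beta-\beta^\star$, and let $S$ be the support of $e^\star$. The optimality of $\widehat\beta$ and the triangle inequality give
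\begin{equation}
\label{eq:basic}
\norm{e^\star-Xh}_1-\norm{e^\star}_1\le2\norm w_1 .
\end{equation}

For part (a), we use the Gaussian computation of \cite{DMT}. Define $z_\rho$ by $\Prob(|Z|>z_\rho)=\rho$, and set
\[
g=\E|Z|-2\E\big[|Z|;|Z|>z_\rho\big]=\sqrt{2/\pi}\,\big(1-2e^{-z_\rho^2/2}\big).
\]
This is positive exactly when $\rho<\rho_0$. For every event $A$ of probability at most $\rho$, we have $\E[|Z|(1-2\cdot\mathbf 1_A)]\ge g$. If $\epsilon\le g/2$, then (\ref{eq:coupling}) shows that the left-hand side of (\ref{eq:basic}) is at least
\[
\norm{(Xh)_{S^c}}_1-\norm{(Xh)_S}_1\ge\frac g2\,n\norm h_2 .
\]
This proves (\ref{eq:lad}).

For part (b), put $g_0=\E[|Z|;|Z|\le z_\rho]>0$ and require $\epsilon\le g_0/2$. By (\ref{eq:coupling}),
\[
\norm{(Xh)_{S^c}}_1\ge\frac{g_0}2\,n\norm h_2 .
\]
Repeat all rows equally often so that $n\ge512p/g_0^2$, which does not affect (\ref{eq:W2}). Let $\xi$ be the sign vector of $e^\star$. For a unit vector $u$, Hoeffding's inequality gives
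\[
\Prob\big(\inner{\xi,Xu}>g_0n/8\big)\le e^{-g_0^2n/128}.
\]
A union bound over a $1/2$-net of the sphere, of size at most $5^p$, shows that $\norm{X^*\xi}_2\le g_0n/4$ with probability at least $1-e^{-g_0^2n/256}$. On this event, convexity shows that the left-hand side of (\ref{eq:basic}) is at least
\[
\norm{(Xh)_{S^c}}_1-\inner{\xi,Xh}\ge\frac{g_0}4\,n\norm h_2 .
\]
This again proves (\ref{eq:lad}). \hfill$\square$

\subsection{Verify the extended RE condition}

Let $G$ be the matrix of Theorem \ref{thm:gauss} with $m$ columns and $\epsilon=1/8$. The identity $X^*X/n=X_0^*X_0/m$ follows from $G^*G=nI$.

Put $v=Xh/\sqrt n$, so that $\norm v_2=\norm{X_0h}_2/\sqrt m$. Choose $c_0\in(0,1)$ such that $\E[Z^2;A]\le1/64$ whenever $\Prob(A)\le c_0$. By (\ref{eq:coupling}), we have $\norm{v_U}_2\le\norm v_2/4$ for all $|U|\le c_0n$.

Let $U$ index the $\lfloor c_0n\rfloor$ entries of $f$ that are largest in absolute value. Then $\norm{f_{U^c}}_2\le\norm f_1/\sqrt{c_0n}$, and
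\[
\norm{v+f_U}_2^2\ge\norm v_2^2+\norm{f_U}_2^2-\tfrac12\norm v_2\norm{f_U}_2\ge\tfrac14\big(\norm v_2+\norm{f_U}_2\big)^2 .
\]
It follows that $\norm v_2+\norm f_2\le2\norm{v+f}_2+3\norm{f_{U^c}}_2$. Using (\ref{eq:re}), with $C_0=3/\sqrt{c_0}$ and $\lambda=\sqrt{k_0/n}$, we obtain
\[
\kappa_0\norm h_2+\norm f_2\le2\norm{v+f}_2+\frac{C_0}{\sqrt{k_0}}\big(\norm h_1+\lambda\norm f_1\big).
\]
For the pairs $(h,f)$ in the extended RE condition, the last term is at most
\[
4C_0\big(\sqrt{k/k_0}\,\norm h_2+\sqrt{s/n}\,\norm f_2\big).
\]
With $c=(8C_0)^{-2}$, this is at most half of the left-hand side. Therefore $\norm{v+f}_2\ge\frac{\kappa_0}4(\norm h_2+\norm f_2)$, which is (\ref{eq:ere}). \hfill$\square$

\section{Proof of Theorem \ref{thm:lower} -- Inachievability}
\label{sec:inach}

We use a two-point argument. Write $\Delta=\Delta(\operatorname{range}X)$, choose a unit vector $u$ with $\norm{Xu}_1=n/\Delta$, and put $t=\rho\sigma\Delta$. Let $y\sim\mathcal N(0,\sigma^2I)$ and $y'\sim\mathcal N(tXu,\sigma^2I)$ be maximally coupled in each coordinate, independently across coordinates. The expected number of coordinates in which they differ is at most
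\[
\sum_{i=1}^n\frac{t|(Xu)_i|}{\sigma\sqrt{2\pi}}=\frac{\rho n}{\sqrt{2\pi}}\le\frac{\rho n}2 .
\]
By Markov's inequality, the event $\mathcal E$ that they differ in at most $\rho n$ coordinates has probability at least $1/2$.

In the first instance, take $\beta^\star=0$, $w=y$ and $e^\star=(y'-y)\mathbf 1_{\mathcal E}$. In the second, take $\beta^\star=tu$, $w=y'-tXu$ and $e^\star=0$. On $\mathcal E$, the estimator sees $y'$ in both instances, so its error is at least $t/2$ in one of them. The two error probabilities therefore sum to at least $1/2$. \hfill$\square$

\section{Conclusion}
\label{sec:concl}

A design that withstands a constant fraction of gross errors with $O(p)$ observations must span a Kashin subspace. Under a standard circuit lower bound, such subspaces can be constructed in deterministic polynomial time, and the design can be made nearly Gaussian in every direction. Without any hypothesis, the construction problem is equivalent to its version with logarithmically many random bits and failure probability $1/N$.

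The main remaining question is to remove (H). By Theorem \ref{thm:uncond}, it is enough to find a short list. Our method also leaves three other problems open: an orthogonal splitting in which both $V$ and $V^\perp$ have bounded distortion, the optimal dependence of the distortion on $\eta$, and restricted isometries with $O(k\log(p/k))$ rows.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:list}}
\label{app:list}

Let $B$ be large and let $d$ be large in terms of $B$. We first check that uniform sign matrices succeed.

For (i), let $A$ be a uniform $m\times d$ sign matrix with $m=\lfloor d/B\rfloor\ge d/(2B)$. On the event of Fact \ref{fact:rand}, every $x\in\ker A$ and every $T$ with $|T|\le d/B^2$ satisfy
\[
\frac m2\norm{x_T}_2^2\le\norm{Ax_T}_2^2=\norm{Ax_{T^c}}_2^2\le2d\norm{x_{T^c}}_2^2 .
\]
Thus $\norm{x_T}_2^2\le8B\norm{x_{T^c}}_2^2$, and $\ker A$ is $(B^{-2},1/(9B))$-spread.

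For (ii), let $A$ be a uniform $d\times Bd$ sign matrix, and let $\Pi$ be the orthogonal projection onto its row space. On the event of Fact \ref{fact:rand}, the matrix $A$ has rank $d$, and every $v$ with at most $d/B$ nonzero entries satisfies
\[
\norm{\Pi v}_2^2\le\frac2{Bd}\norm{Av}_2^2\le\frac3B\norm v_2^2 .
\]
Taking adjoints shows that the row space is $(B^{-2},1-3/B)$-spread. The Gram--Schmidt process gives an isometry onto it. If $A$ has rank less than $d$, we output a fixed isometry and count this as a failure.

In both cases the failure probability is at most $4e^{-c_1d/(2B)}\le1/(2d)$.

Next we observe that failure has a short witness. A subspace with orthogonal projection $\Pi$ fails to be $(\tau,\theta)$-spread exactly when, for some set $T$ of the permitted size, the principal submatrix $\Pi_{TT}$ has an eigenvalue greater than $1-\theta$. Here $\Pi$ is a rational matrix that can be computed from $A$. Given $T$, the eigenvalue condition can be checked exactly in polynomial time. The failing matrices are therefore recognized by a nondeterministic circuit of size $(Bd)^{O(1)}$. For large $d$ this is at most $d^{C_1}$, where $C_1\ge3$ is an integer that does not depend on $B$.

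Apply Fact \ref{fact:prg} with $t=d^{C_1}$, and read each output of the generator as a sign matrix. The fraction of faulty seeds is at most $1/(2d)+1/t\le1/d$. The seed length is at most $a_0C_1\log d$, so the exponent does not depend on $B$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:curves}}
\label{app:curves}

Suppose first that $K^*=\F_q^u$. We claim that
\begin{equation}
\label{eq:kakeya}
|K|\ge\Big(\frac{\epsilon q}{2\Lambda}\Big)^u .
\end{equation}
This is a case of the statistical Kakeya theorem for curves \cite[Theorem 13]{DKSS}, whose proof we recall.

For a positive integer $L$, put $M=\lceil L\Lambda/\epsilon\rceil+L$. Assume that
\[
\binom{M+u-1}u|K|<\binom{Lq-1+u}u .
\]
Counting linear conditions gives a nonzero polynomial $Q$ in $u$ variables, of degree less than $Lq$, that vanishes with multiplicity at least $M$ at every point of $K$. Each Hasse derivative of $Q$ of order less than $L$ vanishes on $K$ with multiplicity at least $M-L$. Compose such a derivative with one of the curves that define $K^*$. The result has degree less than $\Lambda Lq$ and has at least $\epsilon q(M-L)\ge\Lambda Lq$ zeros, counted with multiplicity. It therefore vanishes identically.

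It follows that $Q$ has multiplicity at least $L$ at every point of $\F_q^u$. However, the multiplicities of a nonzero polynomial sum to at most $q^{u-1}\deg Q<Lq^u$, by the Schwartz--Zippel lemma with multiplicities \cite[Section 2]{DKSS}. So the assumed inequality is false for every $L$. Letting $L\to\infty$ gives $|K|\ge(q/(\Lambda/\epsilon+1))^u$, which implies (\ref{eq:kakeya}).

For the general case we use random translations, a device also used in \cite{EOT}. Let $K^*$ have density $\kappa>0$, and take $J=\lfloor u\ln q/\kappa\rfloor+1$ independent uniform translates of $K^*$. A given point is missed by all of them with probability at most $e^{-\kappa J}<q^{-u}$. Hence some $J$ translates cover $\F_q^u$.

A translate of a curve is a curve of the same degree. So (\ref{eq:kakeya}) applies to the union of the corresponding translates of $K$, and
\[
\Big(\frac{\epsilon q}{2\Lambda}\Big)^u\le J|K|\le\frac{1+u\ln q}\kappa\,|K| .
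\]
Since $|K^*|=\kappa q^u$, this proves the lemma. \hfill$\square$

\subsection{Some known results}
\label{app:facts}

\begin{fact}[Pseudorandom generator \cite{SU,SU2}, following \cite{IW,KvM,MV}]
\label{fact:prg}
Assume (H). There is a constant $a_0$ such that, for all large $t$, there is a map from seeds of at most $a_0\log t$ bits to $\{0,1\}^t$, computable in time polynomial in $t$, with the following property. For every nondeterministic circuit of size at most $t$, the acceptance probability on the image of a uniform seed differs by at most $1/t$ from that on a uniform input.
\end{fact}

\begin{fact}[Somewhere condenser \cite{Zuc}, following \cite{BKSSW,Raz}]
\label{fact:cond}
For all $\delta,\gamma\in(0,1/2)$ there are constants $\Lambda$ and $\mu>0$ and polynomial-time maps $\psi_1,\dots,\psi_\Lambda:\{0,1\}^\nu\to\{0,1\}^m$, with $\mu\nu\le m\le\nu$, that have the following property. If $Y$ has min-entropy at least $\delta\nu$, then $(\psi_1(Y),\dots,\psi_\Lambda(Y))$ is within total variation distance $2^{-\Omega(\nu)}$ of a mixture of distributions, each of which has a coordinate of min-entropy at least $(1-\gamma)m$.
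\end{fact}

In particular, for large $\nu$ and every $K\subseteq\{0,1\}^m$ with $|K|\le2^{(1-2\gamma)m}$,
\begin{equation}
\label{eq:cond}
|\{i:\psi_j(i)\in K\text{ for all }j\}|<2^{\delta\nu}.
\end{equation}
Otherwise, let $Y$ be uniform on this set. All outputs would then lie in $K$ with probability one, whereas Fact \ref{fact:cond} bounds this probability by $2^{-\gamma m}+2^{-\Omega(\nu)}$.

\begin{fact}[Extractor \cite{GUV}]
\label{fact:ext}
For all $H\le L$ and $\epsilon>0$, there is a polynomial-time map that takes an $L$-bit string and a seed of $O(\log(L/\epsilon))$ bits and returns at least $H/2$ bits. The output is within total variation distance $\epsilon$ of uniform whenever the string has min-entropy at least $H$ and the seed is independent and uniform.
\end{fact}

\begin{fact}[Expanders \cite{GG}]
\label{fact:exp}
For every $\lambda>0$ there is an integer $K$ with the following property. For each perfect square $M$, one can construct in polynomial time a $K$-regular multigraph on $M$ vertices whose averaging operator has norm at most $\lambda$ on functions of mean zero. One takes a fixed power of the Gabber--Galil graph with loops added.
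\end{fact}

\begin{fact}[Random sign matrices \cite{BDDW,Ver}]
\label{fact:rand}
There are constants $c_1,c_2,C_2>0$ such that a uniform $m\times n$ sign matrix $A$ with $n\ge C_2m$ satisfies the following with probability at least $1-4e^{-c_1m}$:
\[
\frac n2I\preceq AA^*\preceq2nI,\qquad\frac m2\norm v_2^2\le\norm{Av}_2^2\le\frac{3m}2\norm v_2^2 ,
\]
for all $v$ with at most $c_2m/\log(n/m)$ nonzero entries.
\end{fact}

\end{document}
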